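# A finite proof of the Eilenberg theorem for monads

Claude

*Autonomous unpublished manuscript*

## Abstract

The Variety Theorem of Urbat, Adámek, Chen and Milius matches varieties of languages with pseudovarieties of finite algebras for a monad. Their proof constructs a profinite monad, proves a Reiterman theorem for it, and dualizes. We give a short direct proof under the same hypotheses. It uses duality only for finite objects, and needs no topology, limit construction, equational theories or syntactic algebras. The same argument gives the local, Straubing and reduced versions of the theorem.

## 1. Introduction

Eilenberg [2] proved that varieties of regular languages correspond to pseudovarieties of finite monoids. The Variety Theorem of Urbat, Adámek, Chen and Milius [1, §6] extends this to monads on many-sorted, possibly ordered, algebras. Its instances include the variety theorems for ordered monoids, idempotent semirings, algebras over finite fields, ∞-languages and cost functions.

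**Previous proofs.** As far as I know, the only proof in this generality is that of [1]. It has five stages:

1. Identify the profinite algebras of the base variety as a pro-completion, and show that its epimorphisms are surjective.
2. Import the profinite monad and its properties from [3].
3. Prove local and global Reiterman theorems for that monad.
4. Extend unary operations to free profinite algebras, and characterize profinite quotients by them.
5. Extend the finite duality to profinite objects, and dualize.

The other general proofs that I know establish different statements.

- Adámek, Milius, Myers and Urbat [4, 5] treat monoids in a commutative variety, using a duality of automata.
- Bojańczyk [6] and Blumensath [7] use syntactic algebras. Their theorems with derivatives concern sorted sets and sorted posets, respectively.
- Salamanca [8] avoids profinite methods. He assumes a duality for the whole base category and defines varieties of languages through the dual comonad. As noted in [1, §9], neither his result nor that of [1] entails the other.

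The recent framework of Beohar, Cruchten and Struth [9] addresses syntactic quotients and closure properties of recognizable languages.

**What is new.** The theorems below are those of [1]. The contribution is a proof that removes all five stages. Instead of dualizing an infinite family $W$ of languages, we intersect it with the finite set $[e]$ of languages recognized by one homomorphism $e$. We show that

$$[e]\cap W=[f]$$

for another homomorphism $f$. The theorem then follows from the definitions in four short steps.

Section 2 gives the statement, and Sections 3 and 4 give the whole proof. Sections 5 and 6 derive the other three general correspondences of [1]. No result of [1] is used.

**Credit for ideas.** The two maps in the correspondence follow Eilenberg. The use of duality follows Gehrke, Grigorieff and Pin [10]. For monoids, finite local varieties were matched with finite generated algebras in [4]. Lemma 1 is an interpolation property of a kind familiar from natural duality theory [11]. Unary presentations are due to [1].

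## 2. The theorem

### Hypotheses

As in [1], fix the following data.

- A locally finite variety $\mathcal D$ of algebras or ordered algebras, in which epimorphisms are surjective.
- A finite set $S$ of sorts, and a monad $T$ on $\mathcal D^S$ preserving epimorphisms, that is, sortwise surjections.
- A class $\mathcal F$ of finite $T$-algebras closed under quotients, subalgebras and finite products.
- A locally finite variety $\mathcal C$ of algebras with a chosen constant $0$, and an equivalence $P:\mathcal D_f^{\mathrm{op}}\to\mathcal C_f$ between the categories of finite algebras.
- A class $\mathbb A$ of finite $S$-sorted sets, called *alphabets*, and for each $\Sigma\in\mathbb A$ a unary presentation $U_\Sigma$, as defined below.

"Morphism" refers to $\mathcal D$ or $\mathcal D^S$, and "homomorphism" refers to $T$-algebras. Quotients are surjections, and subalgebras are embeddings, that is, order-reflecting maps. Finite products include the empty product. We write $T_\Sigma$ for the free $T$-algebra on the sorted set $\Sigma$.

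We order unordered algebras by equality, so that both cases are treated together. For a morphism $h$, and a set $K$ of morphisms with a common domain, put

$$\ker h=\{(x,y):h(x)\le h(y)\},\qquad \ker K=\bigcap_{k\in K}\ker k.$$

Here $x$ and $y$ always have the same sort.

We use three routine facts, the first two for both morphisms and homomorphisms.

- **Images.** Every map is a surjection followed by an embedding.
- **Factoring.** A map $h$ factors through a surjection $e$ if and only if $\ker e\subseteq\ker h$.
- **Lifting.** Every homomorphism $T_\Sigma\to A$ lifts along every surjective homomorphism $B\twoheadrightarrow A$.

For lifting, choose preimages of the images of the generators. The first two facts pass from $\mathcal D^S$ to $T$-algebras because $T$ preserves surjections. Indeed, if $e$ and $ke$ are homomorphisms and $e$ is surjective, cancelling $Te$ shows that $k$ is a homomorphism. If a homomorphism $(A,\alpha)\to(C,\gamma)$ has image factorization $me$, then $me\alpha=\gamma\,Tm\,Te$ gives $\ker Te\subseteq\ker e\alpha$. Hence $e\alpha=\beta\,Te$ for some $\beta$, and the algebra laws for $\beta$ follow by cancelling $e$ and $TTe$.

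### Stamps and unary presentations

A *stamp* over $\Sigma$ is a surjective homomorphism from $T_\Sigma$ onto a member of $\mathcal F$. (The word is borrowed from [12].)

Let $U$ be a set of $\mathcal D$-morphisms $u:(T_\Sigma)_s\to(T_\Sigma)_t$, where $s,t$ vary. A relation on $T_\Sigma$ is *$U$-stable* if, whenever it contains $(x,y)$, it contains $(ux,uy)$ for every applicable $u\in U$. For a surjection $f$, stability of $\ker f$ says that each $f_tu$ factors through $f_s$. The set $U$ is a *unary presentation* if the following holds.

> **(U)** Let $f:T_\Sigma\twoheadrightarrow B$ be a surjective morphism that factors through a stamp. Then $f$ is a homomorphism for some $T$-algebra structure on $B$ if and only if $\ker f$ is $U$-stable.

In that case $f$ is itself a stamp, since $\mathcal F$ is closed under quotients.

### Languages

Choose $O\in\mathcal D_f$ such that $PO$ is the free $\mathcal C$-algebra on one generator. There are natural bijections

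$$|PX|\cong\mathcal C(PO,PX)\cong\mathcal D(X,O).$$

We may therefore take $PX$ to have underlying set $\mathcal D(X,O)$, with $(Pq)(p)=pq$.

Let $G$ be the free $\mathcal D$-algebra on one generator. Then $PG=\mathcal D(G,O)\cong|O|$ makes $O$ a $\mathcal C$-algebra as well. An element $x\in X$ is a morphism $G\to X$, and its image under $P$ is evaluation at $x$. Thus the operations of $PX$ are computed pointwise in $O$.

We also write $O$ for the object of $\mathcal D^S$ with $O$ in every sort. For a morphism $h:X\to A$, put

$$[h]=\{\,ph : p:A\to O\text{ a morphism}\,\}.$$

A set $K$ of morphisms $X\to O$ is *closed* if:

- it is closed under the pointwise operations of $\mathcal C$, including constants;
- with every family $(L^s)_{s\in S}$ of its members, it contains the *diagonal* $(L^s_s)_{s\in S}$.

A *language* over $\Sigma$ is a morphism $L:T_\Sigma\to O$. It is *recognizable* if $L\in[h]$ for a homomorphism $h$ into a member of $\mathcal F$. By passing to the image, we can take $h$ to be a stamp.

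For $u:(T_\Sigma)_s\to(T_\Sigma)_t$, the *derivative* $u^{-1}L$ is $L_tu$ in sort $s$ and the constant map $0$ in all other sorts. A *local variety* over $\Sigma$ is a closed set of recognizable languages that is closed under derivatives along $U_\Sigma$.

A *variety of languages* is a family $W=(W_\Sigma)_{\Sigma\in\mathbb A}$ of local varieties closed under preimages. This means that $Lg\in W_\Delta$ whenever $L\in W_\Sigma$ and $g:T_\Delta\to T_\Sigma$ is a homomorphism.

*Agreement with [1].* That paper introduces the operations on languages through a profinite dual. By construction, each recognizer $h:T_\Sigma\to A$ induces a $\mathcal C$-homomorphism $p\mapsto ph$ from $\prod_sPA_s$ into that algebra of languages. Finitely many recognizable languages have a common recognizer, so those operations are the pointwise ones used here.

### Statement

A $T$-algebra is *$\mathbb A$-generated* if it is a quotient of some $T_\Sigma$ with $\Sigma\in\mathbb A$. A *pseudovariety* is a class of $\mathbb A$-generated members of $\mathcal F$ closed under quotients and under $\mathbb A$-generated subalgebras of finite products. Pseudovarieties are closed under intersection and form a complete lattice.

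For a pseudovariety $V$, let $\operatorname{Lang}(V)_\Sigma$ be the union of the sets $[h]$ over all homomorphisms $h:T_\Sigma\to A$ with $A\in V$.

For a variety of languages $W$, let $\operatorname{Alg}(W)$ consist of the $\mathbb A$-generated $A\in\mathcal F$ such that $[h]\subseteq W_\Sigma$ for all $\Sigma\in\mathbb A$ and all homomorphisms $h:T_\Sigma\to A$.

> **Variety Theorem.** The maps $\operatorname{Lang}$ and $\operatorname{Alg}$ are mutually inverse isomorphisms between the lattice of pseudovarieties and the lattice of varieties of languages.

## 3. Three lemmas

The *join* $\bigvee_i h_i$ of morphisms $h_i:X\to A_i$ is the surjective part of the induced morphism $X\to\prod_iA_i$. Its kernel is $\bigcap_i\ker h_i$, and every $h_i$ factors through it. A join of homomorphisms is a homomorphism.

The first lemma is the only further use of the duality. For finite sets, part (b) says that a Boolean algebra of subsets that separates points is the whole power set.

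**Lemma 1 (finite Stone–Weierstrass).** Let $h:X\to A$ be a morphism with $A$ finite.

(a) The set $[h]$ is finite and closed, and $\ker[h]=\ker h$.

(b) If $h$ is surjective and $K\subseteq[h]$ is closed with $\ker K=\ker h$, then $K=[h]$.

*Proof.* Precomposition with $h$ preserves pointwise operations and diagonals, so it suffices to treat $h=\mathrm{id}_A$. For (b), this reduction replaces $K$ by $\{p:ph\in K\}$, whose kernel is $\ker\mathrm{id}_A$ because $h$ is surjective.

The set $[\mathrm{id}_A]=\prod_sPA_s$ is finite and closed, and each factor is nonempty because it contains $0$. By closure under diagonals, any closed subset is the product of its projections, which are subalgebras of the $PA_s$. We may therefore work in one sort.

(a) Let $q:A\twoheadrightarrow B$ be the join of all $p\in PA$. Each $p$ factors uniquely through $q$. Thus $Pq$ is bijective, and so is an isomorphism in $\mathcal C$. Since $P$ is an equivalence, $q$ is an isomorphism. Hence $\ker PA=\ker q=\ker\mathrm{id}_A$.

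(b) Since $P$ is an equivalence, there is a morphism $q:A\to B$ in $\mathcal D_f$ such that $Pq$ is injective with image $K$. Then $q$ is an epimorphism in $\mathcal D_f$. It is also one in $\mathcal D$, because two parallel morphisms out of $B$ land in a common finite subalgebra, by local finiteness. Hence $q$ is surjective.

Every member of $K$ factors through $q$, so $\ker q\subseteq\ker K=\ker\mathrm{id}_A$. Thus $q$ is an isomorphism, and $K=PA$. ∎

**Lemma 2.** Consider morphisms with a common domain and finite codomains.

(a) A morphism $h$ factors through a surjection $e$ if and only if $[h]\subseteq[e]$.

(b) If a closed set $W$ contains $[h_1],\dots,[h_n]$, where $n\ge0$, then it contains $[\bigvee_ih_i]$.

*Proof.* (a) "Only if" is immediate. Conversely, Lemma 1(a) gives $\ker e=\ker[e]\subseteq\ker[h]=\ker h$.

(b) Put $e=\bigvee_ih_i$. The set $K=[e]\cap W$ is closed and contains each $[h_i]$. Hence

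$$\ker e\subseteq\ker K\subseteq\bigcap_i\ker[h_i]=\bigcap_i\ker h_i=\ker e.$$

Lemma 1(b) gives $K=[e]$. ∎

The next lemma uses each implication of (U) once.

**Lemma 3.** Let $e$ be a stamp over $\Sigma$.

(a) The set $[e]$ is a finite local variety.

(b) If $W$ is a local variety over $\Sigma$, then $[e]\cap W=[f]$ for some stamp $f$.

*Proof.* (a) By Lemma 1(a), only derivatives need checking. Let $u\in U_\Sigma$ go from sort $s$ to sort $t$. By (U), we have $e_tu=\bar u e_s$ for some morphism $\bar u$. Therefore $u^{-1}(pe)=p'e$, where $p'_s=p_t\bar u$ and $p'_r=0$ for $r\ne s$.

(b) By (a), $K=[e]\cap W$ is a local variety. Let $f=\bigvee_{L\in K}L$. Then $\ker f=\ker K\supseteq\ker e$, so $f$ factors through $e$.

Let $u\in U_\Sigma$, let $(x,y)\in\ker K$ lie in the source sort of $u$, and let $L\in K$. Since $u^{-1}L\in K$,

$$L(ux)=(u^{-1}L)(x)\le(u^{-1}L)(y)=L(uy).$$

Thus $\ker f$ is $U_\Sigma$-stable, and $f$ is a stamp by (U). Finally, $K\subseteq[f]$ and $\ker K=\ker f$, so $K=[f]$ by Lemma 1(b). ∎

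## 4. Proof of the Variety Theorem

Let $V$ be a pseudovariety and $W$ a variety of languages.

**Step 1: $\operatorname{Lang}(V)$ is a variety of languages.** The join of finitely many homomorphisms from $T_\Sigma$ into members of $V$ is a stamp onto a member of $V$. Consequently:

> **(∗)** Every finite subset of $\operatorname{Lang}(V)_\Sigma$ lies in $[e]$ for some stamp $e$ onto a member of $V$.

By Lemma 3(a), each such $[e]$ is a local variety contained in $\operatorname{Lang}(V)_\Sigma$. Each closure condition involves only finitely many languages at a time, since $S$ is finite. Hence $\operatorname{Lang}(V)_\Sigma$ is a local variety. Closure under preimages follows from $(ph)g=p(hg)$.

**Step 2: $\operatorname{Alg}(\operatorname{Lang}(V))=V$.** The inclusion $\supseteq$ holds by definition. Let $A\in\operatorname{Alg}(\operatorname{Lang}(V))$, and choose a stamp $f$ onto $A$. By (∗), the finite set $[f]$ lies in $[e]$ for a stamp $e$ onto some $B\in V$. By Lemma 2(a), $f$ factors through $e$. So $A$ is a quotient of $B$, and $A\in V$.

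**Step 3: $\operatorname{Lang}(\operatorname{Alg}(W))=W$.** First observe:

> **(∗∗)** If $f:T_\Sigma\twoheadrightarrow A$ is a stamp with $[f]\subseteq W_\Sigma$, then $A\in\operatorname{Alg}(W)$.

Indeed, every homomorphism $h:T_\Delta\to A$ lifts as $h=fg$. Then $ph=(pf)g\in W_\Delta$ for all $p:A\to O$.

Now let $L\in W_\Sigma$, and choose a stamp $e$ with $L\in[e]$. Lemma 3(b) gives a stamp $f$ with $L\in[f]\subseteq W_\Sigma$. By (∗∗), $L\in\operatorname{Lang}(\operatorname{Alg}(W))_\Sigma$. The reverse inclusion holds by definition.

**Step 4: $\operatorname{Alg}(W)$ is a pseudovariety.** We check both closure conditions together. Let $A$ be an $\mathbb A$-generated quotient of a subalgebra $B$ of $A_1\times\dots\times A_n$, where all $A_i\in\operatorname{Alg}(W)$. Then $A\in\mathcal F$.

Choose a stamp $f:T_\Sigma\twoheadrightarrow A$ and lift it to $h:T_\Sigma\to B$. The components $h_i:T_\Sigma\to A_i$ satisfy $[h_i]\subseteq W_\Sigma$. Their join $e$ has $\ker e=\ker h\subseteq\ker f$. Lemma 2 therefore gives $[f]\subseteq[e]\subseteq W_\Sigma$, and $A\in\operatorname{Alg}(W)$ by (∗∗).

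Both maps preserve inclusion, so they are mutually inverse lattice isomorphisms. ∎

The constant $0$ was used only to fill in other sorts. Thus, as in [1], it can be omitted when there is just one sort.

## 5. The local and Straubing versions

Order the stamps over $\Sigma$ by $f\le e$ if $f$ factors through $e$. A *local pseudovariety* is an ideal of stamps: a nonempty, downward closed, directed class.

**Theorem 4 (local version).** For each $\Sigma\in\mathbb A$, the maps

$$I\mapsto\bigcup_{e\in I}[e],\qquad W\mapsto\{e:[e]\subseteq W\}$$

are mutually inverse order isomorphisms between local pseudovarieties and local varieties over $\Sigma$.

*Proof.* The first map gives a directed union of local varieties, which is a local variety. The second gives a downward closed class closed under finite joins, by Lemma 2. Both maps preserve inclusion.

If $[f]\subseteq\bigcup_{e\in I}[e]$, then the finite set $[f]$ lies in a single $[e]$ with $e\in I$. So $f\le e$, and $f\in I$. In the other direction, Lemma 3(b) places every $L\in W$ in some $[f]\subseteq W$. ∎

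Straubing [13] requires closure under preimages only for a chosen class of homomorphisms. The corresponding theorem of [1, §6] is obtained by applying the next statement to each homomorphism in that class.

**Corollary 5.** Let local varieties $W_\Sigma,W_\Delta$ correspond to ideals $I_\Sigma,I_\Delta$, and let $g:T_\Delta\to T_\Sigma$ be a homomorphism. Then $Lg\in W_\Delta$ for all $L\in W_\Sigma$ if and only if, for each $e\in I_\Sigma$, the map $eg$ factors through a member of $I_\Delta$.

*Proof.* The first condition says that $[eg]\subseteq W_\Delta$ for all $e\in I_\Sigma$. If it holds, the surjective part of $eg$ lies in $I_\Delta$, by Lemma 2(b) with $n=1$. Conversely, if $eg$ factors through $f\in I_\Delta$, then $[eg]\subseteq[f]\subseteq W_\Delta$. ∎

## 6. The reduced version

Fix $S_0\subseteq S$. A superscript $0$ denotes restriction to these sorts, and we put $[h]_0=[h^0]$. Lemmas 1 and 2 do not involve $T$, so they also apply to $\mathcal D^{S_0}$. Let $U_\Sigma^*$ be the closure of $U_\Sigma$ under identities and composition.

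We recall the definitions of [1, §7]. A *reduced language* is a morphism $T_\Sigma^0\to O^0$. Recognizability, local varieties and varieties are defined as before, using $S_0$ and $[h]_0$. Derivatives are now taken along all $u\in U_\Sigma^*$ whose source and target sorts lie in $S_0$.

A $T$-algebra $A$ is *reduced* if every surjective homomorphism $q:A\twoheadrightarrow B$ with $q^0$ an isomorphism is itself an isomorphism. A stamp is reduced if its codomain is. A *pseudovariety of reduced algebras* is a class of reduced $\mathbb A$-generated members of $\mathcal F$ that contains every reduced $\mathbb A$-generated quotient of a subalgebra of a finite product of its members.

Only Lemma 3 needs a substantive change. The relation used in its replacement follows the reduction construction of [1, §7], which was inspired by [14].

**Lemma 6.** Let $e$ be a stamp and $W$ a local variety of reduced languages, both over $\Sigma$.

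(a) The set $[e]_0$ is a finite local variety of reduced languages.

(b) There is a reduced stamp $f$ with $[f]_0=[e]_0\cap W$ that factors through every stamp $d$ with $[f]_0\subseteq[d]_0$. In particular, it factors through $e$.

(c) If $e$ is reduced and $d$ is a stamp with $[e]_0\subseteq[d]_0$, then $e$ factors through $d$.

*Proof.* (a) Kernels of stamps are $U_\Sigma^*$-stable, so the proof of Lemma 3(a) applies.

(b) Put $K=[e]_0\cap W$. For each $s\in S$, let $f_s$ be the join of all $L_tu$, where $L\in K$, $t\in S_0$, and $u\in U_\Sigma^*$ goes from sort $s$ to sort $t$. By construction, $\ker f$ is the largest $U_\Sigma$-stable relation whose restriction to $S_0$ lies in $\ker K$.

It follows that $\ker d\subseteq\ker f$ for every stamp $d$ with $K\subseteq[d]_0$. Taking $d=e$ and applying (U) shows that $f$ is a stamp. Since $K$ is closed under derivatives, $\ker f^0=\ker K$. Thus $K\subseteq[f]_0$, and Lemma 1(b) gives equality.

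Let $q$ be a quotient map on the codomain of $f$, with $q^0$ an isomorphism. Then $qf$ is a stamp with $[qf]_0=K$. So $\ker qf\subseteq\ker f$, and $q$ is an isomorphism. Hence $f$ is reduced.

(c) Apply (b) with $W=[e]_0$. The resulting $f$ factors through $d$, and $f=qe$ for a surjective homomorphism $q$. Lemma 1(a) gives $\ker f^0=\ker e^0$, so $q^0$ is an isomorphism. Since $e$ is reduced, $q$ is an isomorphism. Hence $e$ factors through $d$. ∎

**Theorem 7 (reduced version).** Varieties of reduced languages and pseudovarieties of reduced algebras form isomorphic lattices. For each $\Sigma\in\mathbb A$, so do local varieties of reduced languages and ideals of reduced stamps.

*Proof.* Define $\operatorname{Lang}$ and $\operatorname{Alg}$ using $[h]_0$, and admit only reduced algebras to $\operatorname{Alg}(W)$. The steps of Section 4 apply with the following changes.

1. After forming the join $e$, use Lemma 6(b) with $W=[e]_0$ to replace it by a reduced stamp $f\le e$ with $[f]_0=[e]_0$. Its codomain is a quotient of a subalgebra of the given product, so it belongs to $V$. This proves (∗). Use Lemma 6(a) in place of Lemma 3(a).
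2. Use Lemma 6(c) in place of Lemma 2(a).
3. State (∗∗) for reduced stamps, with the same proof. Use Lemma 6(b) in place of Lemma 3(b).
4. Assume that $A$ is reduced, and apply Lemma 2 to the restrictions $h_i^0$, whose join is $e^0$.

For the local statement, follow the proof of Theorem 4 with the same substitutions. To obtain directedness, replace each finite join by a reduced stamp as in item 1. ∎
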